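\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\cS{\mathcal S}
\def\1{{\bf 1}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\nab{\nabla}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Optimal Transport between Gibbs Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stationary Monge problem between high temperature Gibbs measures on $\Z^d$, for a class of finite range interactions that need not be convex. The optimal coupling is unique, and it is induced by a bi-Lipschitz, exponentially local isomorphism. The proof rests on a Pogorelov-type estimate with matrix-valued weights, which controls the Jacobian of the Brenier map and its off-diagonal decay uniformly in the volume. The same estimate gives Lipschitz changes of variables from the Gaussian free field to gradient models with non-convex or degenerate potentials.
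\end{abstract}

\maketitle

\section{Introduction}

In \cite{gns}, Gray, Neuhoff, and Shields extended Ornstein's $\bar d$-distance to processes with general alphabets. For two shift-invariant probability measures $\mu$ and $\nu$ on $\R^{\Z^d}$ with finite second moments, their problem is
\begin{equation}\label{eq:gns}
\min\bigg\{\int |x_0-y_0|^2\,d\pi(x,y):\ \pi\text{ is a shift-invariant coupling of $\mu$ and $\nu$}\bigg\}.
\end{equation}
In $\R^n$, Brenier's theorem \cite{b} says that the optimal coupling of two densities is unique and is induced by a map. The stationary Monge problem asks for the same conclusion in \eqref{eq:gns}, with a map that commutes with the shifts. Smoothness of the finite-dimensional marginals is not enough for this, since such a map preserves ergodicity and mixing. The natural class to consider is that of Gibbs measures at high temperature.

Problem \eqref{eq:gns} was solved for independent and for Gaussian processes in \cite{gns}. R\"uschendorf and Sei \cite{rs} showed that certain maps of gradient type are optimal between a process and its image, so that in their examples the map is given and the target is not. Kolesnikov and Zaev \cite{kz} proved the existence of an optimal map for a class of Gibbs measures on $\R^{\Z}$, the other marginal being a Gaussian product measure. To our knowledge, the problem has remained open for two prescribed interacting Gibbs measures with non-convex potentials, and the continuity of the optimal map was not known even for uniformly convex ones.

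What is missing is an estimate on the Brenier map that is uniform in the volume. Caffarelli's contraction theorem \cite{c2} gives a dimension-free Lipschitz bound when the target is uniformly log-concave. Colombo, Figalli, and Jhaveri \cite{cfj} allowed a compactly supported perturbation of the potential, and Gw\'o\'zd\'z \cite{g1}, proving a conjecture from \cite{fms}, allowed any $L$-Lipschitz perturbation, with a bound of the form $Ce^{CL^2}$ (see also \cite{g2} for targets of bounded diameter). In statistical mechanics, however, perturbations are extensive. A function such as $\sum_{i=1}^nq(x_i)$ has Lipschitz constant of order $\sqrt n$, and the resulting bound is exponential in $n$. Lipschitz maps onto some lattice field theories have been built from the renormalization group \cite{sh}, following \cite{km}, but that construction does not produce the optimal map.

In this paper, we obtain uniform estimates and use them to solve the stationary Monge problem. Let $(\tau_ix)_j:=x_{i+j}$. By a \emph{Hamiltonian} we mean a formal sum $H(x)=\sum_{i\in\Z^d}J(\tau_ix)$, where $J$ is a $C^2$ function of finitely many coordinates with bounded second derivatives. We call $H$ \emph{uniformly convex} if $\sum_{i,j}\partial_{ij}H(x)\xi_i\xi_j\ge\la\sum_i\xi_i^2$ for some $\la>0$, all $x$, and all finitely supported $\xi$, and \emph{convex} if this holds with $\la=0$. A Gibbs measure for $\beta H$ is a probability measure whose conditional densities in finite volumes are proportional to $e^{-\beta H}$. It is \emph{tempered} if $\sup_i\E|x_i|<\infty$, in which case it is carried by the space $\cS$ of configurations of polynomial growth.

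\begin{theorem}\label{thm:main}
Let $V$ and $W$ be Hamiltonians, let $\beta>0$, and assume one of the following.
\begin{itemize}
\item[(a)] Each of $V$ and $W$ is the sum of a uniformly convex Hamiltonian and of finitely many Hamiltonians $\sum_iq(\ell(\tau_ix))$, with $\ell$ linear and $q''\in L^1(\R)$. Moreover, $\beta\le\beta_0$ for a suitable $\beta_0=\beta_0(V,W)>0$.
\item[(b)] $V$ is uniformly convex, and $W$ is the sum of a convex Hamiltonian and of a Hamiltonian $\sum_iw(x_i)$, with $w$ convex and $\liminf_{|s|\to\infty}w''(s)>0$.
\end{itemize}
Then $\beta V$ and $\beta W$ have unique tempered Gibbs measures $\mu$ and $\nu$, and \eqref{eq:gns} has a unique minimizer. It equals $(\Id\times T)_\#\mu$, where $T:\cS\to\cS$ is a bijection that commutes with the shifts and satisfies, for some $C,\theta>0$,
\begin{equation}\label{eq:main}
|T(x)_i-T(x')_i|+|T^{-1}(x)_i-T^{-1}(x')_i|\le C\sum_{j\in\Z^d}e^{-\theta|i-j|}|x_j-x'_j|\qquad\forall\,x,x'\in\cS.
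\end{equation}
\end{theorem}

In particular, $T$ and $T^{-1}$ are Lipschitz for every $\ell^p$-distance, $1\le p\le\infty$. Case (a) includes double-well potentials of quadratic growth and non-convex pair interactions.

Theorem~\ref{thm:main} follows from two finite-dimensional results. In them, convexity is measured by an inequality
\begin{equation}\label{eq:k}
D^2V(x)\ge\sum_ak_a(\ell_a(x))\,Q_a\qquad\text{for a.e. }x\in\R^n.
\end{equation}
Here the sum is finite, the $Q_a$ are positive semidefinite matrices with $\sum_aQ_a=\Id$, the $\ell_a$ are affine functions with $|\nab\ell_a|=1$, and $k_a:\R\to\R$. Given $0<\la\le\La$ and $\ep,R>0$, we consider two hypotheses on a pair of potentials.
\begin{itemize}
\item[(A)] Each of $V$ and $W$ satisfies an inequality \eqref{eq:k} with $k_a=\la-g_a$, where $0\le g_a\le2\La$ and $\int_\R g_a\le\ep$.
\item[(B)] $D^2V\ge\la\Id$, and $W$ satisfies an inequality \eqref{eq:k} with $k_a=\la\1_{\R\setminus[-R,R]}$.
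\end{itemize}

\begin{theorem}\label{thm:lip}
There exists $\ep=\ep(\la,\La)>0$ with the following property. Let $e^{-V}$ and $e^{-W}$ be probability densities on $\R^n$ with finite second moments, where $V,W\in C^{1,1}_{\rm loc}(\R^n)$ and $-\La\Id\le D^2V,D^2W\le\La\Id$. If {\rm(A)} or {\rm(B)} holds, then the Brenier map $T$ from $e^{-V}dx$ to $e^{-W}dx$ is bi-Lipschitz, and
\[
C^{-1}\Id\le\nab T\le C\Id .
\]
The constant $C$ depends only on $\la$ and $\La$, and on $R$ in case {\rm(B)}.
\end{theorem}

The constants depend neither on $n$ nor on the number of terms in \eqref{eq:k}. Thus a typical configuration may have a positive density of directions in which the potential is concave. Under (B) nothing is assumed to be small.

The second result says that the Brenier map inherits the locality of the interactions. We write $\Pi_I$ for the projection onto the coordinates in $I\subset\{1,\dots,n\}$.

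\begin{theorem}\label{thm:loc}
In the setting of Theorem~\ref{thm:lip}, suppose that $\{1,\dots,n\}$ is the vertex set of a connected graph and that $\partial_{ij}V=\partial_{ij}W=0$ whenever $\dist(i,j)>1$. Then, for all sets of vertices $I$ and $I'$,
\[
\|\Pi_I\,\nab T\,\Pi_{I'}\|+\|\Pi_I\,(\nab T)^{-1}\,\Pi_{I'}\|\le Ce^{-\theta\dist(I,I')}\qquad\text{a.e.},
\]
where $C,\theta>0$ depend only on $\la$ and $\La$, and on $R$ in case {\rm(B)}.
\end{theorem}

For a standard Gaussian source and a Gaussian target, this is the classical decay of the square root of a banded matrix \cite{bg}. For general uniformly convex $V$ and $W$ it already appears to be new.

Theorem~\ref{thm:lip} also applies to massless fields. Consider a finite connected graph with degrees at most $\Delta$, and the affine space of functions $x$ on its vertices with prescribed values on a nonempty subset. Equip this space with the Euclidean structure given by the Dirichlet form. Its standard Gaussian measure is the Gaussian free field.

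\begin{corollary}\label{cor:grad}
Let $U\in C^{1,1}_{\rm loc}(\R)$ satisfy $|U''|\le\La$. Assume either that $\int_\R(\la-U'')_+\le\ep/\sqrt\Delta$, or that $U$ is convex and $U''\ge\la$ outside $[-R,R]$. Then the Brenier map from the Gaussian free field to the measure with density proportional to $\exp(-\sum_{(i,j)}U(x_i-x_j))$, where each edge is counted once with a fixed orientation, is bi-Lipschitz. The constant depends only on $\la,\La,R$, and $\Delta$.
\end{corollary}

These measures therefore satisfy the log-Sobolev and isoperimetric inequalities of the free field up to a constant, uniformly in the graph and in the boundary values. A smallness condition in $L^1$ on the non-convex part of $U''$ was introduced by Cotar, Deuschel, and M\"uller \cite{cdm} to prove strict convexity of the surface tension on $\Z^d$. Variance bounds for degenerate convex potentials were obtained by Magazinov and Peled \cite{mp} and by Dario \cite{da}.

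Our starting point is the idea of \cite{cfj}. There, with $T=\nab\phi$, one maximizes $\phi_{\alpha\alpha}e^{\psi(\nab\phi)}$, where the bounded weight $\psi$ supplies convexity on the support of the perturbation and pays for it farther out. For an extensive perturbation, such a weight would have oscillation of order $n$. We give each term of \eqref{eq:k} its own weight and compare $D^2\phi$ with the matrix $\sum_ae^{\psi_a}Q_a$, so that only $\max_a\|\psi_a\|_{L^\infty}$ matters. The weights solve a linearized Monge-Amp\`ere equation, and we estimate them through the associated diffusion. Averaging convexity along a diffusion is also the mechanism of \cite{da}, where the diffusion is the Langevin dynamics. Finally, our estimate does not use the symmetry of $D^2\phi$. It therefore survives the exponential conjugation of Combes and Thomas \cite{ct}, which Helffer and Sj\"ostrand \cite{hs} used for correlations, and this gives Theorem~\ref{thm:loc}.

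The smallness of $\ep$ cannot be removed, as we show in the Appendix. We do not reach the whole uniqueness regime: potentials of superquadratic growth, and deep wells with a weak coupling, are not covered.

\section{Preliminaries}\label{sec:prelim}

Let $e^{-V}$ and $e^{-W}$ be probability densities on $\R^n$ with finite second moments, and let $T=\nab\phi$, with $\phi$ convex, be the Brenier map between them. If $V$ and $W$ are smooth, then $T$ is a smooth diffeomorphism of $\R^n$ (see \cite{c1,cf}) and
\begin{equation}\label{eq:MA}
\log\det D^2\phi=-V+W(\nab\phi).
\end{equation}
Brenier maps are stable under $L^1$ convergence of the densities with uniformly bounded second moments (see \cite[Chapter 5]{v}). Hence the estimates in Theorems~\ref{thm:lip} and~\ref{thm:loc} pass to such limits. We use two known Lipschitz bounds, the second one only qualitatively.

\begin{theorem}\label{thm:known}
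Assume that $D^2V\le\La\Id$.
\begin{itemize}
\item[(i)] {\rm(Caffarelli \cite{c2})} If $D^2W\ge\la\Id$, then $\nab T\le\sqrt{\La/\la}\,\Id$.
\item[(ii)] {\rm(Gw\'o\'zd\'z \cite{g1})} If $W=W_0+b$, where $D^2W_0\ge\la\Id$ and $b$ is Lipschitz, then $T$ is Lipschitz with a constant depending only on $\la$, $\La$, and the Lipschitz constant of $b$.
\end{itemize}
\end{theorem}

Set $A:=D^2\phi$ and
\[
M(x):=\max\{\|A(x)\|,\|A(x)^{-1}\|\},\qquad M:=\sup_{x\in\R^n}M(x).
\]
We call the pair $(V,W)$ \emph{regular} if $V$ and $W$ are smooth, $\|D^2V\|,\|D^2W\|\le\La$, and $M<\infty$. For a regular pair, define
\[
Lf:=\trace(A^{-1}D^2f)-\langle\nab W(\nab\phi),\nab f\rangle,\qquad\Gamma(f):=\langle A^{-1}\nab f,\nab f\rangle .
\]
The operator $L$ acts on vectors and matrices entry by entry. Differentiating \eqref{eq:MA} once and twice, and using the symmetry of $D^3\phi$, we get
\begin{equation}\label{eq:LA}
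L(\nab\phi)=-\nab V,\qquad LA=\sum_{k,l}(A^{-1})_{kl}\,(\partial_kA)A^{-1}(\partial_lA)+A\,D^2W(\nab\phi)\,A-D^2V .
\end{equation}
The drift of $L$ grows at most linearly. So the function $\rho(x):=\log(1+|x|^2)$ satisfies
\begin{equation}\label{eq:rho}
\sup_{\R^n}\big(|L\rho|+\Gamma(\rho)\big)<\infty,
\end{equation}
and the diffusion $X_t$ generated by $L$ does not explode and has moments of all orders. By \eqref{eq:LA}, the processes $X_t$ and $Y_t:=\nab\phi(X_t)$ satisfy
\begin{equation}\label{eq:SDE}
dX_t=-\nab W(Y_t)\,dt+\sqrt2\,A(X_t)^{-1/2}dB_t,\qquad dY_t=-\nab V(X_t)\,dt+\sqrt2\,A(X_t)^{1/2}dB_t .
\end{equation}
If $f$ is smooth and bounded, then
\begin{equation}\label{eq:G}
Gf(x):=\int_0^\infty e^{-t}\,\E_xf(X_t)\,dt\quad\text{is smooth and solves}\quad LGf=Gf-f .
\end{equation}
Indeed, $Gf$ is the limit of the solutions of the Dirichlet problems on large balls, and interior Schauder estimates apply.

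The operator $L$ is the weighted Laplacian of the complete Riemannian metric $A$ with the measure $e^{-V}dx$. Kolesnikov \cite{ko} (see also \cite{kk}) proved that its Bakry-\'Emery tensor is bounded below by $\frac12(D^2V+A\,D^2W(\nab\phi)A)$. This is at least $-KA$ with $K=\La M$, and with $K=0$ if $V$ and $W$ are convex. The local log-Sobolev inequality and Herbst's argument \cite[Sections 5.4 and 5.5]{bgl} then give, for every starting point, every smooth $f$, and every $z\in\R$,
\begin{equation}\label{eq:conc}
\log\E\,e^{z(f(X_t)-\E f(X_t))}\le z^2\,\|\Gamma(f)\|_{L^\infty}\int_0^te^{2Ks}\,ds .
\end{equation}
We also need Krylov's estimate in dimension one \cite[Chapter 2]{kr}.

\begin{theorem}\label{thm:krylov}
Let $N_t$ be a real It\^o martingale with $N_0=0$ and $2/M\le d\langle N\rangle_t/dt\le2M$. Then, for every $t_1>0$ and every Borel function $f\ge0$,
\[
\E\int_0^{t_1}f(t,N_t)\,dt\le C(M,t_1)\,\|f\|_{L^2((0,t_1)\times\R)} .
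\]
\end{theorem}

Throughout, $\|\cdot\|$ is the operator norm and $Q[\xi]:=\langle Q\xi,\xi\rangle$. Objects attached to $W$ carry a tilde when they must be distinguished from those attached to $V$.

\section{A Pogorelov-type Estimate with Matrix Weights}\label{sec:pogo}

Let $(V,W)$ be regular, and let $(Q_a)$ and $(\tilde Q_a)$ be two finite families of positive semidefinite matrices, each with sum $\Id$. By \emph{weights} we mean smooth bounded functions $\psi_a,\tilde\psi_a:\R^n\to(-\infty,0]$. Given a constant invertible matrix $P$, set $Z:=PAP^{-1}$ and
\begin{equation}\label{eq:h}
h(x):=\min_{\xi\ne0}\frac{\langle\xi,Z(x)\xi\rangle}{\sum_ae^{\psi_a(x)}Q_a[\xi]+\sum_ae^{\tilde\psi_a(x)}\tilde Q_a[Z(x)\xi]},\qquad m:=\inf_{\R^n}h .
\end{equation}
A positive lower bound on $m$ controls both $Z$ and $Z^{-1}$. If $P=\Id$ and the weights vanish, then $h(x)=(M(x)+M(x)^{-1})^{-1}$. Consequently,
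\begin{equation}\label{eq:mM}
\frac1{2M}\le m\le\frac3M\qquad\text{if $P=\Id$ and the weights take values in $[-1,0]$.}
\end{equation}
Let $\gamma(P)$ be the supremum of $\|PHP^{-1}-H\|$ over all values $H$ of $D^2V$ and $D^2W$. The matrix $P$ is needed only for Theorem~\ref{thm:loc}.

\begin{proposition}\label{prop:pogo}
Assume that $m>0$, and let $\gamma=\gamma(P)$. For every $\delta>0$, there exist a point $x_0$ with $h(x_0)\le m+\delta$ and vectors $\xi,\eta$ with $|\xi|^2+|\eta|^2=1$ such that, at $x_0$,
\begin{multline}\label{eq:pogo}
\Big(D^2V+h\sum_ae^{\psi_a}(L\psi_a)Q_a\Big)[\xi]+\Big(D^2W(\nab\phi)+h\sum_ae^{\tilde\psi_a}(L\tilde\psi_a)\tilde Q_a\Big)[\eta]\\
\le\gamma+4h(\La+\gamma)|\xi||\eta|+\delta .
\end{multline}
\end{proposition}

\begin{proof}
For $\sigma>0$, the function $he^{\sigma\rho}$ attains its minimum at some point $x_0$, and $h(x_0)\to m$ as $\sigma\to0$. Put
\[
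u_a:=\log h(x_0)+\psi_a-\sigma(\rho-\rho(x_0)),
\]
and define $\tilde u_a$ in the same way. Then
\begin{equation}\label{eq:Phi}
\Phi(x,\zeta):=\langle\zeta,Z\zeta\rangle-\sum_ae^{u_a}Q_a[\zeta]-\sum_ae^{\tilde u_a}\tilde Q_a[Z\zeta]\ge0\qquad\forall\,x,\zeta\in\R^n,
\end{equation}
with equality at $(x_0,\xi)$ for some $\xi\neq0$. We set $\eta:=Z\xi$ and normalize so that $|\xi|^2+|\eta|^2=1$.

Let a subscript $k$ denote the derivative in the direction $A(x_0)^{-1/2}{\rm e}_k$, so that $L(ff')=fLf'+f'Lf+2\sum_kf_kf'_k$ at $x_0$ for any two functions $f,f'$. Write $\hat V:=PD^2VP^{-1}$ and $\hat W:=PD^2W(\nab\phi)P^{-1}$. Conjugating \eqref{eq:LA} by $P$ gives
\[
LZ=\sum_kZ_kZ^{-1}Z_k+Z\hat WZ-\hat V\qquad\text{at }x_0 .
\]
Extend $\xi$ to a smooth vector field such that, at $x_0$,
\[
\xi_k=-\tfrac12Z^{-1}Z_k\xi\qquad\text{and}\qquad L\xi=-\hat W\eta .
\]
For the vector field $\eta=Z\xi$, the third derivatives of $\phi$ now cancel in $L\eta$: at $x_0$,
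\[
\eta_k=-Z\xi_k\qquad\text{and}\qquad L\eta=(LZ)\xi+2\sum_kZ_k\xi_k+ZL\xi=-\hat V\xi .
\]
Hence, applying \eqref{eq:Phi} with $\zeta=\xi_k$,
\begin{align*}
L\langle\xi,\eta\rangle&=-\hat V[\xi]-\hat W[\eta]-2\sum_k\langle\xi_k,Z\xi_k\rangle\\
&\le-\hat V[\xi]-\hat W[\eta]-2\sum_{a,k}e^{u_a}Q_a[\xi_k]-2\sum_{a,k}e^{\tilde u_a}\tilde Q_a[\eta_k].
\end{align*}
On the other hand, completing a square,
\[
e^{-u_a}L\big(e^{u_a}Q_a[\xi]\big)=(Lu_a)Q_a[\xi]-2\langle Q_a\xi,\hat W\eta\rangle+\sum_kQ_a[u_{a,k}\xi+2\xi_k]-2\sum_kQ_a[\xi_k].
\]
The same formula holds for $e^{\tilde u_a}\tilde Q_a[\eta]$, with $\hat V\xi$ in place of $\hat W\eta$. The function $\Phi(x,\xi(x))$ has a minimum at $x_0$, so its image under $L$ is nonnegative there. The terms $Q_a[\xi_k]$ and $\tilde Q_a[\eta_k]$ cancel, and discarding the squares we obtain
\begin{multline*}
\hat V[\xi]+\hat W[\eta]+\sum_ae^{u_a}(Lu_a)Q_a[\xi]+\sum_ae^{\tilde u_a}(L\tilde u_a)\tilde Q_a[\eta]\\
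\le2\Big\langle\sum_ae^{u_a}Q_a\xi,\hat W\eta\Big\rangle+2\Big\langle\sum_ae^{\tilde u_a}\tilde Q_a\eta,\hat V\xi\Big\rangle .
\end{multline*}
At $x_0$ we have $e^{u_a}=he^{\psi_a}\le h$ and $e^{\tilde u_a}\le h$, so the right-hand side is at most $4h(\La+\gamma)|\xi||\eta|$. Replacing $\hat V$ and $\hat W$ by the Hessians on the left costs at most $\gamma$. Finally, $Lu_a=L\psi_a-\sigma L\rho$, so \eqref{eq:pogo} follows from \eqref{eq:rho} when $\sigma$ is small.
\end{proof}

\section{Extensive Perturbations: Proof of Theorem~\ref{thm:lip}}\label{sec:lip}

To construct the weights, we need to know how much time the diffusion spends in a slab. Let $(V,W)$ be regular, and let $\ell$ be affine with $v:=\nab\ell$ a unit vector. By \eqref{eq:SDE},
\begin{equation}\label{eq:dec}
\ell(Y_t)=p(t)+N_t+\int_0^tb_s\,ds,\qquad b_s:=\E\,\partial_vV(X_s)-\partial_vV(X_s),
\end{equation}
where $p$ is deterministic and $N$ is a martingale with $N_0=0$ and $d\langle N\rangle_t=2A(X_t)[v]\,dt$. We have no control on $p$, and we shall not need any. The random part of the drift is controlled by \eqref{eq:conc}, since
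\begin{equation}\label{eq:drift}
\Gamma(\partial_vV)\le\La^2\|A^{-1}\| .
\end{equation}
The process $\ell(X_t)$ has the same decomposition, with $\partial_vW(\nab\phi)$ in place of $\partial_vV$ and with $A$ and $A^{-1}$ exchanged.

\begin{lemma}\label{lem:short}
Given $M_1\geq 1$ and $\omega>0$, there exists $\ep=\ep(\La,M_1,\omega)>0$ with the following property. If $(V,W)$ is regular with $M\le M_1$, and $0\le g\le2\La$ is smooth with $\int_\R g\le\ep$, then
\[
G(g\circ\ell)\le\omega\qquad\text{and}\qquad G(g\circ\ell\circ\nab\phi)\le\omega\qquad\text{in }\R^n .
\]
\end{lemma}

\begin{proof}
The two proofs are the same, and we give the second. Fix $t_1,S>0$. By \eqref{eq:conc} and \eqref{eq:drift}, $\E\int_0^{t_1}b_s^2\,ds\le C_1(\La,M_1,t_1)$. Let $\tau$ be the first time at which $\int_0^tb_s^2\,ds=S$, so that $\PP(\tau<t_1)\le C_1/S$.

By Girsanov's theorem, there is an equivalent probability measure $\QQ$ under which $N'_t:=N_t+\int_0^{t\wedge\tau}b_s\,ds$ is a martingale on $[0,t_1]$, and $\E_\QQ(d\PP/d\QQ)^2\le e^{M_1S/2}$. The random variable $O:=\int_0^{t_1}g(p(t)+N'_t)\,dt$ is at most $2\La t_1$. Since $\|g\|_{L^2}^2\le2\La\ep$, Theorem~\ref{thm:krylov} gives
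\[
\E_\QQ O^2\le2\La t_1\,\E_\QQ O\le C_2(\La,M_1,t_1)\sqrt\ep .
\]
By the Cauchy-Schwarz inequality,
\[
G(g\circ\ell\circ\nab\phi)\le2\La e^{-t_1}+2\La\,C_1/S+e^{M_1S/4}C_2^{1/2}\ep^{1/4}.
\]
We choose $t_1$, then $S$, and then $\ep$.
\end{proof}

Under (B), the slab is wide, and we need the diffusion to leave it. It is essential that the exponent of $M$ below is larger than $-1$.

\begin{lemma}\label{lem:escape}
Let $(V,W)$ be regular, with $D^2V\ge\la\Id$ and $W$ convex. Let $\chi:\R\to[0,1]$ be smooth and equal to $1$ outside $(-R-1,R+1)$. Then there exists $c=c(\la,\La,R)\in(0,1]$ such that
\[
G(\chi\circ\ell\circ\nab\phi)\ge\kappa:=c\,M^{-2/3}\qquad\text{in }\R^n .
\]
\end{lemma}

\begin{proof}
In this proof, $t\le1$, $R':=R+1$, and all constants depend only on $\la,\La,R$. Theorem~\ref{thm:known}(i), applied to $T^{-1}$, gives $A\ge c_0\Id$ with $c_0=\sqrt{\la/\La}$. Also, \eqref{eq:conc} holds with $K=0$. With $D_t:=\int_0^tb_s\,ds$, we deduce from \eqref{eq:dec} that
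\begin{equation}\label{eq:split}
(|\ell(Y_t)|-R')_+\ge(|p(t)+N_t|-2R')_+-(|D_t|-R')_+ .
\end{equation}
Write $N_t=w_{\langle N\rangle_t}$ for a Brownian motion $w$. Since $2c_0t\le\langle N\rangle_t\le2Mt$, optional stopping and convexity give
\[
\E(|p(t)+N_t|-2R')_+\ge\E(|p(t)+w_{2c_0t}|-2R')_+\ge\PP(w_{2c_0t}\ge2R'+1)\ge e^{-C/t}.
\]
By Jensen's inequality, \eqref{eq:conc}, and \eqref{eq:drift},
\[
\E e^{zD_t}\le\frac1t\int_0^t\E e^{ztb_s}\,ds\le e^{Cz^2t^3},\qquad\text{and so}\qquad\E(|D_t|-R')_+\le Ce^{-1/(Ct^3)} .
\]
Therefore \eqref{eq:split} provides $t_0\in(0,1]$ and $c_1>0$ such that
\[
\E(|\ell(Y_t)|-R')_+\ge c_1\qquad\forall\,t\in[t_0/2,t_0].
\]
Fix such a $t$. Since $\Gamma(\ell\circ\nab\phi)=A[v]\le M$, by \eqref{eq:conc} the variable $\ell(Y_t)$ has variance at most $2M$ and centered fourth moment at most $CM^2$. If $|\E\ell(Y_t)|\ge R'+2\sqrt M$, then $\PP(|\ell(Y_t)|\ge R')\ge1/2$ by Chebyshev's inequality. Otherwise $\E\ell(Y_t)^4\le CM^2$, and H\"older's inequality gives
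\[
c_1\le(CM^2)^{1/4}\,\PP(|\ell(Y_t)|\ge R')^{3/4}.
\]
In both cases $\PP(|\ell(Y_t)|\ge R')\ge M^{-2/3}/C$. We conclude by integrating over $[t_0/2,t_0]$.
\end{proof}

We now combine these estimates with Proposition~\ref{prop:pogo}. The outcome is a range of values that $m$ cannot take. Set $M_0:=40\La/\la$.

\begin{lemma}\label{lem:gap}
There exists $\ep=\ep(\la,\La)>0$ such that the following holds for every regular pair.
\begin{itemize}
\item[(i)] Assume {\rm(A)}, with smooth functions $g_a$ and $\tilde g_a$, and assume that $M\le2M_0$. Then there are weights with values in $[-1,0]$ for which no $P$ satisfies both
\[
\frac1{8M_0}\le m\le\frac3{M_0}\qquad\text{and}\qquad\gamma(P)\le\frac\la4 .
\]
\item[(ii)] Assume {\rm(B)}, and let $\kappa$ be as in Lemma~\ref{lem:escape}. Then there are weights with values in $[-1,0]$ for which no $P$ satisfies both
\[
0<m<\min\Big\{\la,\frac{\la\kappa}{75\La^2}\Big\}\qquad\text{and}\qquad\gamma(P)\le\frac{m\kappa}6 .
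\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the matrices given by (A), and we set
\[
\psi_a:=-24M_0\,G(g_a\circ\ell_a),\qquad\tilde\psi_a:=-24M_0\,G(\tilde g_a\circ\tilde\ell_a\circ\nab\phi).
\]
By Lemma~\ref{lem:short}, we can fix $\ep$ so that these functions are at most $\min\{1,\la/2\}$ in absolute value. By \eqref{eq:G}, $L\psi_a=\psi_a+24M_0\,g_a(\ell_a)$. At a point where $1/(8M_0)\le h\le1$, we have $24M_0he^{\psi_a}\ge1$, and hence
\[
\la-g_a(\ell_a)+he^{\psi_a}L\psi_a\ge\la-|\psi_a|\ge\la/2 .
\]
The same holds for $W$. By \eqref{eq:k}, both matrices on the left of \eqref{eq:pogo} are then at least $\frac\la2\Id$. If $P$ satisfied the two conditions, letting $\delta\to0$ in \eqref{eq:pogo} would give
\[
\frac\la2\le\frac\la4+\frac52\La m\le\frac\la4+\frac{3\la}{16},
\]
which is false.

(ii) For $V$ we use the single matrix $\Id$ and the weight $0$. For $W$ we use the matrices given by (B). Take $\chi$ as in Lemma~\ref{lem:escape} with $\chi=0$ on $[-R,R]$, and set
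\[
\chi_a:=\chi\circ\tilde\ell_a\circ\nab\phi,\qquad\tilde\psi_a:=G\chi_a-1 .
\]
Then $L\tilde\psi_a\ge\kappa-\chi_a$ and $D^2W(\nab\phi)\ge\sum_a\la\chi_a\tilde Q_a$. At a point where $0<m\le h\le\la$,
\[
\la\chi_a+he^{\tilde\psi_a}L\tilde\psi_a\ge(\la-h)\chi_a+h\kappa/3\ge m\kappa/3 .
\]
Suppose that $P$ satisfies the two conditions; in particular, $\gamma(P)\le\la/6$. Letting $\delta\to0$ in \eqref{eq:pogo}, we find $(\xi,\eta)\ne0$ with
\[
\frac\la2|\xi|^2+\frac{m\kappa}6|\eta|^2\le5m\La|\xi||\eta| .
\]
This forces $\la m\kappa/3\le25m^2\La^2$, contrary to the upper bound on $m$.
\end{proof}

\begin{remark}\label{rmk:moll}
Convolution with a smooth radial kernel supported in $B_r$, $r\le1$, changes $V$ by at most $\La r^2/2$. It preserves \eqref{eq:k}, with $k_a$ replaced by its convolution with the one-dimensional marginal of the kernel. Thus it preserves (A) and makes the $g_a$ smooth, and it preserves (B) with $R+1$ in place of $R$. It also preserves the vanishing of any entry of the Hessian.
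\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Each time we modify a potential, we add the constant that normalizes it.

Assume (B). By stability, we may mollify $V$ and $W$ and add a small multiple of $|y|^2$ to $W$, at the cost of increasing $R$ and $\La$. The pair is then regular by Theorem~\ref{thm:known}(i). Lemma~\ref{lem:gap}(ii) with $P=\Id$, together with \eqref{eq:mM}, yields
\[
\frac3M\ge m\ge\min\Big\{\la,\frac{c\la}{75\La^2}M^{-2/3}\Big\},
\]
so $M\le C(\la,\La,R)$.

Now assume (A). Lemma~\ref{lem:gap}(i) requires a bound on $M$, so we argue by continuity.

\smallskip
\emph{Step 1: the deformation.} Add $2\La(|x|-j)_+^2$ to both potentials and mollify. By stability, it suffices to prove a bound independent of $j$ and of the kernel. The new potentials, still called $V$ and $W$, have Hessians at least $\La\Id$ outside some ball $B$. For $s\in[0,1]$, let
\[
V_s:=V+(1-s)\La|x|^2,\qquad W_s:=W+(1-s)\La|x|^2 .
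\]
These pairs satisfy (A), and their Hessians have norm at most $7\La$. Let $\phi_s$, $M_s(x)$, and $M_s$ be the associated objects. Theorem~\ref{thm:known}(i) gives $M_s\le\sqrt7$ for $s=0$. From now on we write $\La$ for $7\La$, and we take $M_0$ and $\ep$ accordingly.

Adding a large multiple of the Lipschitz function $\sqrt{1+|x|^2}$ to $V_s$ or $W_s$ makes its Hessian at least $\la\Id$ everywhere. So Theorem~\ref{thm:known}(ii), applied in both directions, gives $M_s\le\overline M$, where $\overline M$ depends on $j$ but not on $s$. The first moments of our measures are bounded uniformly in $s$, and hence so is $\nab\phi_s(0)$. It follows that \eqref{eq:rho} holds uniformly in $s$, and that there is a ball $B'$ containing $B\cup(\nab\phi_s)^{-1}(B)$ for all $s$. Moreover, by interior regularity for \eqref{eq:MA}, the $\phi_s$ are bounded in $C^{2,\alpha}_{\rm loc}$ up to additive constants. By stability, $D^2\phi_s$ depends continuously on $s$, locally uniformly in $x$.

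\smallskip
\emph{Step 2: a bound at infinity.} Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\psi:=-\log(2\overline M)\,\chi_0(\rho/S).
\]
For $S$ large, independent of $s$, we have $\psi=-\log(2\overline M)$ on $B'$ and $|L\psi|\le\la/2$. We apply Proposition~\ref{prop:pogo} with $P=\Id$, using on each side the single matrix $\Id$ and the weight $\psi$. In this case
\[
h(x)=e^{-\psi(x)}\big(M_s(x)+M_s(x)^{-1}\big)^{-1},
\]
which is at least $1$ on $B'$. If $m<\la/(4\La)$, then for small $\delta$ the point $x_0$ lies outside $B'$, where both Hessians are at least $\la\Id$. Then \eqref{eq:pogo} gives $\la/2\le2\La m$ in the limit, a contradiction. Hence $m\ge\la/(4\La)$, and
\[
M_s(x)\le4\La/\la\le M_0\qquad\text{outside the compact support of }\psi .
\]

\smallskip
\emph{Step 3: conclusion.} By Steps 1 and 2, the function $s\mapsto\max\{M_s,M_0\}$ is continuous, and it equals $M_0$ at $s=0$. By \eqref{eq:mM} and Lemma~\ref{lem:gap}(i) with $P=\Id$, it takes no value in $(M_0,2M_0]$. So it is constant, and the case $s=1$ gives $M\le M_0$.
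\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grad}]
For an edge $a=(i,j)$ with at least one free endpoint, let $v_a$ be the gradient of the affine function $x_i-x_j$ with respect to the Dirichlet form. Then $\sum_av_a\otimes v_a=\Id$, and the Hessian of the energy is $\sum_aU''(x_i-x_j)\,v_a\otimes v_a$. Testing against the indicator function of a free endpoint shows that $|v_a|\ge\Delta^{-1/2}$. Thus \eqref{eq:k} holds with $Q_a=v_a\otimes v_a$ and $\ell_a=(x_i-x_j)/|v_a|$. We obtain (A) in the first case, and (B) with $R\sqrt\Delta$ in the second. In both cases $U$ grows quadratically, so the second moments are finite and Theorem~\ref{thm:lip} applies.
\end{proof}

\section{Locality and the Infinite-volume Limit: Proofs of Theorems~\ref{thm:loc} and~\ref{thm:main}}\label{sec:loc}

Once $M$ is bounded, we keep the operator $L$ and the weights fixed, and we run a second continuity argument in the matrix $P$.

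\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By Remark~\ref{rmk:moll} and stability, we may assume that the data are smooth. By the previous section, the pair is regular with $M\le C$, and $M\le M_0$ in case (A). Take the weights from Lemma~\ref{lem:gap}. In both cases, that lemma provides constants $m_1\in(0,1/(2M))$ and $\gamma_1\in(0,\La)$, with the dependence stated in the theorem, such that
\begin{equation}\label{eq:forbidden}
m\ne m_1\qquad\text{whenever }\gamma(P)\le\gamma_1 .
\end{equation}
Let $F$ be the diagonal matrix with entries $\dist(i,I')$, and let $H$ be a value of $D^2V$ or $D^2W$. Split $H=H_{-1}+H_0+H_1$, where $H_k$ contains the entries $(i,j)$ with $F_{ii}-F_{jj}=k$. The $H_k$ are the Fourier coefficients of $t\mapsto e^{{\rm i}tF}He^{-{\rm i}tF}$, so $\|H_k\|\le\La$. Since $e^{tF}He^{-tF}=\sum_ke^{kt}H_k$, we get
\[
\gamma(e^{tF})\le(e^t-e^{-t})\La\le3t\La\qquad\forall\,t\in[0,1].
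\]
Set $\theta:=\gamma_1/(3\La)$, and let $m(t)$ be the value of $m$ for $P=e^{tF}$. As $A$ is bounded, $m(t)$ is continuous in $t$, and $m(0)>m_1$ by \eqref{eq:mM}. So \eqref{eq:forbidden} implies that $m(\theta)>m_1$. For $Z=e^{\theta F}Ae^{-\theta F}$, this gives
\[
|\xi||Z\xi|\ge\frac{m_1}3\big(|\xi|^2+|Z\xi|^2\big)\qquad\forall\,\xi\in\R^n,
\]
and hence $\|Z^{\pm1}\|\le3/m_1$. If $\xi$ is supported in $I'$, then $e^{\theta F}\xi=\xi$, and
\[
|\Pi_IA^{\pm1}\xi|=|\Pi_Ie^{-\theta F}Z^{\pm1}\xi|\le\frac3{m_1}e^{-\theta\dist(I,I')}|\xi| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_N:=[-N,N]^d\cap\Z^d$, with $N$ large. We consider the Hamiltonians on $\R^{D_N}$ with fixed or with periodic boundary conditions. Lower bounds on the Hessian pass to the periodic case by testing on a periodic vector restricted to a large box. Below, $C$ and $\theta$ do not depend on $N$ or on the boundary condition.

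\smallskip
\emph{Step 1: the hypotheses in finite volume.} In case (b), hypothesis (B) holds with $Q_i={\rm e}_i\otimes{\rm e}_i$ and $\ell_i(x)=x_i$.

In case (a), index by $a$ the terms $q(\ell(\tau_ix))$ that depend on the spins in $D_N$. Write them as $q_a(|v_a|\ell_a)$, where $v_a$ is the gradient of $\ell(\tau_ix)$ in $\R^{D_N}$. Then $|v_a|\ge1/C$ and $\sum_av_a\otimes v_a\le C_0\Id$. So \eqref{eq:k} holds with
\[
Q_a=C_0^{-1}v_a\otimes v_a,\qquad g_a(s)=C_0\,|q_a''(|v_a|s)|,
\]
and with one more term $\Id-\sum_aQ_a$, for which $g=0$. The $g_a$ are uniformly bounded in $L^1\cap L^\infty$. Dilating both measures by $\sqrt\beta$ does not affect the bounds on $\nab T$, and it replaces $\beta H$ by $\beta H(\cdot/\sqrt\beta)$. This potential has the same Hessian bounds as $H$, while the $L^1$ norms of the $g_a$ are multiplied by $\sqrt\beta$. Hence (A) holds for $\beta\le\beta_0$.

In both cases, the potentials are Lipschitz perturbations of uniformly convex functions, so all moments are finite. We join two sites when their distance is at most the range of the interactions. Theorems~\ref{thm:lip} and~\ref{thm:loc} now apply between our two measures, and also from a Gaussian product measure to either of them.

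\smallskip
\emph{Step 2: the Gibbs measures.} Let $H$ be $V$ or $W$, and let $\E_N^\omega$ be the expectation in $D_N$ with boundary condition $\omega$. For a Gaussian product measure,
\[
|\Cov(F_1,F_2)|\le C\sum_k\|\partial_kF_1\|_{L^\infty}\|\partial_kF_2\|_{L^\infty}.
\]
Let $f$ be a bounded Lipschitz function of finitely many coordinates in $D_N$. The function $\partial_jH$ is Lipschitz and depends only on the coordinates near $j$. Composing both with the Brenier map from the Gaussian and using Theorem~\ref{thm:loc}, we find
\[
|\partial_{\omega_j}\E^\omega_Nf|=\beta\,|\Cov_N^\omega(f,\partial_jH)|\le C_fe^{-\theta|j|}\qquad\forall\,j\notin D_N .
\]
Thus $|\E_N^\omega f-\E_N^{\omega'}f|\le C_f\sum_{j\notin D_N}e^{-\theta|j|}|\omega_j-\omega_j'|$. Integrating against two tempered Gibbs measures and letting $N\to\infty$ shows that they coincide.

Under the periodic measure, each coordinate has variance at most $C$, by Theorem~\ref{thm:lip} and the Gaussian Poincar\'e inequality. All coordinates have the same mean $\bar x$. Since $\E\,\partial_0H=0$, we get $|\partial_0H(\bar x\1)|\le C$, where $\1$ is the constant configuration. The function $s\mapsto\partial_0H(s\1)$ is the derivative of the energy per site of $s\1$. It is therefore a bounded perturbation of a function whose derivative has a positive lower bound, and so $|\bar x|\le C$.

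Hence the periodic measures $\mu_N$ and $\nu_N$ of $\beta V$ and $\beta W$ have uniformly bounded second moments at each site. Their limit points are shift-invariant tempered Gibbs measures, because the conditional densities are continuous and have finite range. So $\mu$ and $\nu$ exist and have finite second moments, and $\mu_N\to\mu$ and $\nu_N\to\nu$ weakly.

\smallskip
\emph{Step 3: the map.} Let $T_N=\nab\phi_N$ be the Brenier map from $\mu_N$ to $\nu_N$. By uniqueness, it commutes with the translations of the torus. For $x\in\cS$, set $t_N(x):=T_N(x|_{D_N})_0$. By Theorem~\ref{thm:loc},
\begin{equation}\label{eq:tN}
|t_N(x)-t_N(x')|\le C\sum_je^{-\theta|j|}|x_j-x_j'| .
\end{equation}
Taking $x'=0$ and integrating against $\mu_N$, we get $|t_N(0)|\le C$. Along a subsequence, $t_N$ converges at every finitely supported rational configuration. By \eqref{eq:tN}, it converges on all of $\cS$ to a function $t$, and the convergence is locally uniform on each $\R^{D_r}$. Define $T(x)_i:=t(\tau_ix)$. Passing to a further subsequence, define $T'$ from $T_N^{-1}$ in the same way. These maps send $\cS$ to $\cS$, commute with the shifts, and satisfy the bound in \eqref{eq:main}.

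The periodic extensions of $x|_{D_N}$ converge to $x$ coordinatewise and obey a common polynomial bound. By \eqref{eq:tN}, $T_N(x|_{D_N})$ converges to $T(x)$ in the same sense. Passing to the limit in $T_N^{-1}\circ T_N=T_N\circ T_N^{-1}=\Id$ gives $T'=T^{-1}$. Finally, setting the coordinates outside $D_r$ to zero changes a fixed coordinate of $T_N$ by an amount that tends to $0$ in $L^1(\mu_N)$ as $r\to\infty$, uniformly in $N$. The same holds for $T$ and $\mu$. So $(T_N)_\#\mu_N=\nu_N$ yields $T_\#\mu=\nu$.

\smallskip
\emph{Step 4: optimality and uniqueness.} We use convexity, in the spirit of \cite{rs}. Let $(X,Y)$ be any shift-invariant coupling of $\mu$ and $\nu$, and set $X':=T^{-1}(Y)$. Then $X'$ has law $\mu$, and $(X,X')$ is stationary. In particular, $\phi_N(X|_{D_N})$ and $\phi_N(X'|_{D_N})$ have the same finite expectation. Since $D^2\phi_N\ge C^{-1}\Id$,
\[
0\ge\sum_{i\in D_N}\E\big[T_N(X'|_{D_N})_i\,(X_i-X_i')\big]+\frac{|D_N|}{2C}\,\E|X_0-X_0'|^2 .
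\]
By \eqref{eq:tN}, the variables $T_N(X'|_{D_N})_i$ are uniformly bounded in $L^2$. If $i$ is at distance at least $r$ from the complement of $D_N$, then $T_N(X'|_{D_N})_i$ differs from $t_N(\tau_iX')$ by at most $Ce^{-\theta r/2}$ in $L^2$. By dominated convergence and stationarity, $t_N(\tau_iX')\to Y_i$ in $L^2$, uniformly in $i$. Dividing by $|D_N|$ and letting $N\to\infty$ and then $r\to\infty$, we obtain
\[
0\ge\E\big[Y_0(X_0-X_0')\big]+\frac1{2C}\,\E|X_0-X_0'|^2 .
\]
Since $\E|X_0|^2=\E|X_0'|^2$, this is the same as
\[
\E|X_0-Y_0|^2\ge\int|x_0-T(x)_0|^2\,d\mu+\frac1C\,\E|X_0-X'_0|^2 .
\]
Hence $(\Id\times T)_\#\mu$ is optimal. For any optimal coupling we have $X_0=X_0'$ almost surely, so $X=X'$ by stationarity, and $Y=T(X)$.
\end{proof}

\section{Appendix}

We show that Theorem~\ref{thm:lip} fails when $\ep$ is not small, and that no other transport map does better.

\begin{proposition}
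Write $\bar y:=\frac1n\sum_iy_i$, and let $\nu_n$ be the probability measure on $\R^n$ with potential
\[
W(y)=\sum_{i=1}^n\Big(\frac{y_i^2}2-\log\cosh(2y_i)\Big)+\frac12\sum_{i=1}^n(y_i-\bar y)^2+{\rm const}.
\]
Together with the standard Gaussian, it satisfies {\rm(A)} with $\la=1$, $\La=3$, and $\ep=4$. For $n$ large, every map that takes the standard Gaussian to $\nu_n$ has Lipschitz constant at least $\sqrt{n/2}$.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:k} holds with $Q_i={\rm e}_i\otimes{\rm e}_i$ and $g_i(s)=4/\cosh^2(2s)$, and $-3\Id\le D^2W\le2\Id$. Let $\Pi$ be the projection onto the constant vectors, and let $\Sigma:=(2\Id-\Pi)^{-1}=(\Id+\Pi)/2$. Expanding the product of the hyperbolic cosines shows that $\nu_n$ is a mixture, over $\sigma\in\{\pm1\}^n$, of the Gaussians with covariance $\Sigma$ and mean $2\Sigma\sigma$. The weight of $\sigma$ is proportional to $e^{n\bar\sigma^2}$, and the conditional mean of $\bar y$ is $2\bar\sigma$.

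The configurations with $|\bar\sigma|\le1/2$ have total weight at most $2^ne^{n/4}=o(e^n)$, while a constant configuration has weight $e^n$. As $\nu_n$ is even, $\Var(\sqrt n\,\bar y)\ge4n\,\E\bar\sigma^2\ge n/2$ for $n$ large. The function $\sqrt n\,\bar y$ is $1$-Lipschitz, so the Gaussian Poincar\'e inequality gives the result.
\end{proof}

\end{document}
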